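\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kb}{\mathbf{k}}
\newcommand{\rb}{\mathbf{r}}
\newcommand{\lb}{\boldsymbol{\ell}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conjecture}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\newtheorem{question}[theo]{Question}
\newtheorem{construction}[theo]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title{How to count the colorful faces of a Leray complex}
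\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many faces with a prescribed number of vertices of each
color a $d$-Leray complex can have, given the sizes of the color classes
and of the largest monochromatic faces. As an application, we prove the
conjecture of Bulavka, Goodarzi and Tancer that the optimal colorful
fractional Helly theorem holds for $d$-Leray complexes, and hence for good
covers in $\RR^d$. We also obtain a fractional form of the matroidal Helly
theorem of Kalai and Meshulam for representable matroids. The proofs use
generic vectors in prescribed subspaces, determinants and Rado's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $\KK$ be a field and let $X$ be a simplicial complex on a finite set
$V$. One calls $X$ \emph{$d$-Leray} if no induced subcomplex of $X$ has
reduced homology over $\KK$ in degree $d$ or higher. The nerve of a finite
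family of convex sets in $\RR^d$ has this property. So does the nerve of a
\emph{good cover}, that is, of a finite family of open subsets of $\RR^d$
whose nonempty intersections are all contractible. A theorem on Leray
complexes is therefore a topological Helly-type theorem.

Two extensions of Helly's theorem concern us here. The \emph{fractional}
one, due to Katchalski and Liu \cite{KL}, says that if an $\alpha$-fraction
of the $(d+1)$-tuples in a family of convex sets intersect, then a
$\beta$-fraction of the sets have a common point. Kalai \cite{Kal84} and
Eckhoff \cite{Eck} found the optimal value
$\beta=1-(1-\alpha)^{1/(d+1)}$ by proving an upper bound theorem for the
face numbers of the nerve. The \emph{colorful} one, due to Lov\'asz (see
\cite{Bar}), says that if the sets have $d+1$ colors and all colorful
$(d+1)$-tuples intersect, then so does some color class. Both statements
hold for $d$-Leray complexes, see \cite{Kal02,AKMM} and \cite{KM05},
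respectively.

B\'ar\'any, Fodor, Montejano, Oliveros and P\'or \cite{BFMOP} combined the
two theorems for convex sets, with $\beta=\alpha/(d+1)$, and Kim \cite{Kim}
improved their constant. Bulavka, Goodarzi and Tancer \cite{BGT} obtained
the optimal constant, see also \cite{CCKK} for a second proof. They proposed
the following topological version. A set is \emph{colorful} if it has
exactly one element of each color.

\begin{conjecture}[\cite{BGT}]\label{conj}
Let $X$ be a $d$-Leray complex on $V=V_1\sqcup\dots\sqcup V_{d+1}$, let
$n_i=|V_i|\ge1$, and let $0<\alpha\le1$. If $X$ has at least
$\alpha n_1\dotsm n_{d+1}$ colorful faces, then some $V_i$ contains a face
with at least $\bigl(1-(1-\alpha)^{1/(d+1)}\bigr)n_i$ elements.
\end{conjecture}

The proofs in \cite{BGT,CCKK} apply to $d$-collapsible complexes and proceed
along a sequence of collapses. A Leray complex need not admit one.
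Matou\v{s}ek and Tancer \cite{MT} found $2d$-Leray complexes which are not
$(3d-1)$-collapsible, and Tancer \cite{Tan} found a planar good cover whose
nerve is not $2$-collapsible. With a single color one can use algebraic
shifting instead, but this operation mixes all the vertices and forgets
their colors.

Conjecture \ref{conj} is a special case of an extremal problem. Let
$V=V_1\sqcup\dots\sqcup V_c$, and say that $\sigma\subseteq V$ has
\emph{type} $\kb=(k_1,\dots,k_c)$ if $|\sigma\cap V_i|=k_i$ for all $i$.

\begin{question}\label{quest}
Suppose that $|V_i|=n_i$, and that every face of a $d$-Leray complex $X$ has
at most $r_i$ elements in $V_i$. How many faces of type $\kb$ can $X$ have?
\end{question}

Our main result, Theorem \ref{thm:bound}, answers this question for all
values of the parameters. For $c=1$ it is the upper bound theorem of Kalai
and Eckhoff in another form. For $c=d+1$ and $\kb=(1,\dots,1)$ it gives
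Conjecture \ref{conj}. For general $\kb$ it also sharpens the bound of
\cite{BGT} for $d$-collapsible complexes, and thus for convex sets.

The method is taken from the work of Ichim, Katth\"an and
Moyano-Fern\'andez \cite{IKM} on Stanley decompositions. They have to pick
elements of prescribed vector spaces so that many local independence
conditions hold at once. They give these elements indeterminate
coefficients, attach a determinant to each condition, and turn the
non-vanishing of the determinants into inequalities by Rado's theorem
\cite[Theorem 3.4, Corollary 3.7 and Theorem 5.5]{IKM}. We do the same with
one vector for each vertex and one determinant for each face. The regularity
of the face ring then replaces the sequence of collapses.

The other ingredients are classical. Systems of parameters adapted to a
coloring go back to Stanley \cite{Sta}, their determinantal test to Kind and
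Kleinschmidt \cite{KK}, and the bound for reduction numbers in terms of
regularity to Trung \cite{Tru}. The relation between the colorful Helly
theorem and commutative algebra was studied by Fl{\o}ystad \cite{Flo}.

\medskip
Section \ref{sec:pre} collects the results that we quote. In Section
\ref{sec:span} we decide when suitable vectors can be chosen, and we show
what they imply for a Leray complex. Section \ref{sec:bound} contains the
answer to Question \ref{quest}. In Section \ref{sec:appl} we deduce
Conjecture \ref{conj} and a fractional Helly theorem for matroids.

\section{Prerequisites}\label{sec:pre}

We fix an integer $d\ge1$. A complex on $V$ always contains the empty set,
but an element of $V$ need not be a vertex. We write $X[U]$ for the
subcomplex induced on $U\subseteq V$. Extending the field does not affect
the vanishing of homology, so \emph{we assume throughout that $\KK$ is
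algebraically closed}.

\begin{defi}
\begin{enumerate}
\item $X$ is \emph{$d$-Leray} if $\tilde H_j(X[U];\KK)=0$ for all
$U\subseteq V$ and all $j\ge d$.
\item Let $\rho$ be a face with at most $d$ elements which lies in a unique
maximal face. The removal of all faces containing $\rho$ is an
\emph{elementary $d$-collapse}. The complex $X$ is \emph{$d$-collapsible} if
all its faces can be removed by a sequence of such steps.
\end{enumerate}
\end{defi}

By Wegner \cite{Weg}, nerves of convex sets in $\RR^d$ are $d$-collapsible,
and $d$-collapsible complexes are $d$-Leray over every field. The nerve of a
good cover in $\RR^d$ is $d$-Leray by the nerve theorem, because open
subsets of $\RR^d$ have no homology in degrees $\ge d$.

Let $S=\KK[x_v:v\in V]$ and $x^\sigma=\prod_{v\in\sigma}x_v$. The
\emph{face ring} of $X$ is $\KK[X]=S/I_X$, where
$I_X=(x^\sigma:\sigma\notin X)$. The zeros of $I_X$ in $\KK^V$ are the
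points whose support is a face.

For a finitely generated graded module $M\ne0$ over a standard graded
polynomial ring $P$, Eisenbud and Goto \cite{EG} showed that
\begin{equation}\label{eq:reg}
\reg M:=\max\{j-i:\beta^P_{i,j}(M)\ne0\}
=\max\{i+j:H^i_{P_+}(M)_j\ne0\}.
\end{equation}
Hochster's formula \cite{Hoc} states that
\[
\beta^S_{i,j}(\KK[X])=\sum_{|U|=j}\dim_\KK\tilde H_{j-i-1}(X[U];\KK).
\]
Thus $X$ is $d$-Leray if and only if $\reg\KK[X]\le d$, as observed in
\cite{KM06}. The next statement is a form of Trung's inequality \cite{Tru}.

\begin{propo}\label{prop:red}
Let $X$ be $d$-Leray and let $\Theta\subseteq S_1$ be a linear subspace.
Assume that no nonzero point whose support is a face is a common zero of
$\Theta$. Then $\KK[X]/\Theta\KK[X]$ vanishes in all degrees greater than
$d$.
\end{propo}

\begin{proof}
Put $R=\KK[X]$, and let $P=\KK[\Theta]$ be the polynomial subring of $S$
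generated by $\Theta$. By the Nullstellensatz, the radical of $\Theta R$ is
$R_+$. Hence $R$ is a finitely generated $P$-module, and
$H^i_{P_+}(R)\cong H^i_{S_+}(R)$ as graded vector spaces for all $i$. By
\eqref{eq:reg}, the regularity of $R$ over $P$ equals its regularity over
$S$, which is at most $d$. In particular $\beta^P_{0,j}(R)=0$ for $j>d$, and
this Betti number is $\dim_\KK(R/\Theta R)_j$.
\end{proof}

It is well known that vertices may be repeated.

\begin{propo}\label{prop:clone}
Let $\pi\colon V'\to V$ be a map of finite sets. If $X$ is $d$-Leray, then
so is $\pi^*X:=\{\sigma\subseteq V':\pi(\sigma)\in X\}$.
\end{propo}

\begin{proof}
Given $U\subseteq V'$, choose $U_0\subseteq U$ which $\pi$ maps bijectively
onto $\pi(U)$. Let $h\colon U\to U_0$ be the retraction with $\pi h=\pi$.
If $\sigma$ is a face of $(\pi^*X)[U]$, then so is $\sigma\cup h(\sigma)$.
Hence $(\pi^*X)[U]$ deformation retracts onto
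$(\pi^*X)[U_0]\cong X[\pi(U)]$.
\end{proof}

Finally, we need Rado's theorem \cite{Rado} in the following form.

\begin{propo}\label{prop:rado}
Let $(U_v)_{v\in B}$ be a finite family of subspaces of a finite-dimensional
vector space $W$. There are vectors $w_v\in U_v$ which span $W$ if and only
if
\[
\dim\sum_{v\in J}U_v+|B\setminus J|\ge\dim W
\qquad\text{for all }J\subseteq B.
\]
\end{propo}

\begin{proof}
The inequalities are clearly necessary. Suppose that they hold. The case
$J=\emptyset$ gives $m:=|B|-\dim W\ge0$. The subspaces $U_v\oplus\KK^m$ of
$W\oplus\KK^m$ satisfy $\dim\sum_{v\in J}(U_v\oplus\KK^m)\ge|J|$ for all
$J$. By Rado's theorem (see \cite[Corollary 5.8]{IKM}), one can choose a
vector from each of them so that the chosen vectors are linearly
independent. These form a basis of $W\oplus\KK^m$, so their projections
span $W$.
\end{proof}

\section{Which subspaces carry a spanning configuration?}\label{sec:span}

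In this section $X$ is a complex on $V$ and $W$ is a finite-dimensional
$\KK$-vector space.

\begin{defi}
A family $(w_v)_{v\in V}$ of vectors in $W$ is \emph{$X$-spanning} if, for
every face $\sigma\in X$, the vectors $w_v$ with $v\notin\sigma$ span $W$.
\end{defi}

In the applications each $w_v$ has to lie in a prescribed subspace
$U_v\subseteq W$. It is easy to find vectors which work for one face, but
different faces call for different choices. Following
\cite[Construction 3.2]{IKM}, we postpone the choice.

\begin{construction}\label{const}
Fix a basis of $W$ and a basis $(b_{v,j})_j$ of each $U_v$. With
indeterminates $Y_{v,j}$, put $\tilde w_v=\sum_jY_{v,j}b_{v,j}$. For
$\sigma\in X$, let $A_\sigma$ be the matrix whose columns are the coordinate
vectors of the $\tilde w_v$ with $v\notin\sigma$. It has $\dim W$ rows, and
its entries are linear forms in the $Y_{v,j}$.
\end{construction}

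\begin{ex}\label{ex:path}
Let $V=\{a,a',b,b'\}$, and let $X$ be the path with edges $a'b$, $ab$,
$ab'$. This complex is $1$-Leray. Take $W=\KK^2$, $U_a=U_{a'}=\KK e_1$ and
$U_b=U_{b'}=\KK e_2$. Then
\[
A_{a'b}=\begin{pmatrix}Y_{a}&0\\0&Y_{b'}\end{pmatrix},\quad
A_{ab}=\begin{pmatrix}Y_{a'}&0\\0&Y_{b'}\end{pmatrix},\quad
A_{ab'}=\begin{pmatrix}Y_{a'}&0\\0&Y_{b}\end{pmatrix}.
\]
Any nonzero values of the indeterminates give an $X$-spanning family. The
three non-edges $aa'$, $a'b'$, $bb'$ give products proportional to $e_1^2$,
$e_1e_2$, $e_2^2$, which span $\Sym^2W$. If we add the edge $a'b'$, the
family remains spanning, but the complex is no longer $1$-Leray and the
product $e_1e_2$ is lost.
\end{ex}

The following theorem shows that this example is typical.

\begin{theo}\label{thm:span}
\begin{itemize}
\item[(a)] The following conditions are equivalent.
\begin{enumerate}
\item There is an $X$-spanning family with $w_v\in U_v$ for all $v$.
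\item For each $\sigma\in X$, some minor of $A_\sigma$ of size $\dim W$ is a
nonzero polynomial.
\item For each $\sigma\in X$ and each $J\subseteq V\setminus\sigma$,
\[
\dim\sum_{v\in J}U_v+|V\setminus(\sigma\cup J)|\ge\dim W.
\]
\end{enumerate}
\item[(b)] Let $X$ be $d$-Leray and let $(w_v)$ be $X$-spanning. Let
$\Theta$ be the kernel of the linear map $S_1\to W$, $x_v\mapsto w_v$. Then
no nonzero point whose support is a face is a common zero of $\Theta$, and
$\KK[X]/\Theta\KK[X]$ vanishes in all degrees greater than $d$. Moreover,
$\Sym^{d+1}W$ is spanned by the products $w_{v_0}\dotsm w_{v_d}$ with
$\{v_0,\dots,v_d\}\notin X$.
\end{itemize}
\end{theo}

\begin{proof}
(a) Fix $\sigma$. Since $\KK$ is infinite, $A_\sigma$ has a nonzero minor of
size $\dim W$ if and only if some choice of $w_v\in U_v$, $v\notin\sigma$,
spans $W$. This shows that (1) implies (2). By Proposition \ref{prop:rado},
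it also shows that (2) and (3) are equivalent. If (2) holds, select one
nonzero minor for each face. Their product is a nonzero polynomial, so it
does not vanish at some point with coordinates in $\KK$. Substituting this
point into the $\tilde w_v$ gives an $X$-spanning family.

(b) The map $S_1\to W$ is onto, because $\emptyset\in X$. Hence a common
zero $p\in\KK^V$ of $\Theta$ has the form $p=(\lambda(w_v))_{v\in V}$ for a
linear form $\lambda$ on $W$. If the support of $p$ is a face $\sigma$, then
$\lambda$ vanishes on all $w_v$ with $v\notin\sigma$. These vectors span
$W$, so $p=0$. Proposition \ref{prop:red} now gives the second claim.

Finally, $S/\Theta S=\Sym W$, so $\KK[X]/\Theta\KK[X]$ is the quotient of
$\Sym W$ by the image of $I_X$. This quotient vanishes in degree $d+1$, and
$(I_X)_{d+1}$ is spanned by the monomials $x_{v_0}\dotsm x_{v_d}$ with
$\{v_0,\dots,v_d\}\notin X$.
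\end{proof}

\begin{rema}
Part (a) fails over a finite field $\mathbb F_q$. Let $U_v=W=\mathbb F_q^2$
for all $v$, and let $X$ consist of the sets with at most $|V|-2$ elements.
Then (3) holds, but (1) requires $|V|\le q+1$. This does not restrict our
results, since we were free to extend the field.
\end{rema}

In Subsection \ref{ssec:matroid} we shall need tensor powers in place of
symmetric powers.

\begin{coro}\label{cor:tensor}
Let $X$ be $d$-Leray and let $(w_v)$ be $X$-spanning. Then
$W^{\otimes(d+1)}$ is spanned by the tensors
$w_{v_0}\otimes\dots\otimes w_{v_d}$ with $\{v_0,\dots,v_d\}\notin X$.
\end{coro}

\begin{proof}
Let $\pi\colon V\times\{0,\dots,d\}\to V$ be the projection. The complex
$\pi^*X$ is $d$-Leray by Proposition \ref{prop:clone}. Let $W'$ be the
direct sum of copies $W_0,\dots,W_d$ of $W$, and attach to $(v,j)$ the copy
of $w_v$ in $W_j$. This family is $\pi^*X$-spanning. The algebra $\Sym W'$
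is $\ZZ^{d+1}$-graded, and the products in Theorem \ref{thm:span}(b) are
homogeneous. Those of degree $(1,\dots,1)$ therefore span the component of
that degree, which is $W_0\otimes\dots\otimes W_d$.
\end{proof}

\section{An upper bound for the number of faces of each type}
\label{sec:bound}

Let $V=V_1\sqcup\dots\sqcup V_c$ and $n_i=|V_i|$. Fix integers
$0\le r_i\le n_i$ and put $q_i=n_i-r_i$. We write $\preceq$ for the
componentwise order on $\NN^c$, we put $|\lb|=\ell_1+\dots+\ell_c$, and we
denote by $f_\kb(X)$ the number of faces of type $\kb$. The binomial
coefficient $\binom{q+\ell-1}{\ell}$ counts the monomials of degree $\ell$
in $q$ variables. In particular it equals $1$ for $\ell=0$, also when $q=0$.

\begin{theo}\label{thm:bound}
Let $X$ be a $d$-Leray complex on $V$ such that $|\sigma\cap V_i|\le r_i$
for all $\sigma\in X$ and all $i$. Then, for every $\kb\in\NN^c$ with
$\kb\preceq\rb$,
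\begin{equation}\label{eq:bound}
f_\kb(X)\le
\sum_{\substack{\lb\in\NN^c,\ \lb\preceq\kb\\|\lb|\le d}}\
\prod_{i=1}^c\binom{q_i+\ell_i-1}{\ell_i}\binom{r_i-\ell_i}{k_i-\ell_i}.
\end{equation}
Moreover, there is a $d$-collapsible complex $X^*$ which satisfies the
hypothesis and attains equality for all $\kb\preceq\rb$ at once.
\end{theo}

We prove the inequality first. The complex $X^*$ is constructed in
Subsection \ref{ssec:extremal}.

\begin{proof}[Proof of \eqref{eq:bound}]
Give $S$ and $R=\KK[X]$ the $\ZZ^c$-grading in which $x_v$ has the $i$-th
unit vector as its degree for $v\in V_i$. Let $L_i$ be the linear span of
the $x_v$ with $v\in V_i$.

\emph{Step 1: a spanning set of $R_\kb$.}
Let $W=W_1\oplus\dots\oplus W_c$ with $\dim W_i=q_i$, and put $U_v=W_i$ for
$v\in V_i$. For every face $\sigma$ we have $|V_i\setminus\sigma|\ge q_i$,
so the indeterminates of $A_\sigma$ can be specialized to make its columns
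span $W$. By Theorem \ref{thm:span}(a), there is an $X$-spanning family with
$w_v\in U_v$. The corresponding space $\Theta$ is the direct sum of the
kernels $\Theta_i$ of the surjections $L_i\to W_i$, and $\dim\Theta_i=r_i$.

Choose $y_{i,1},\dots,y_{i,q_i}\in L_i$ spanning a complement of $\Theta_i$.
By Theorem \ref{thm:span}(b), the monomials of total degree at most $d$ in
the $y_{i,j}$ span $R/\Theta R$. By the graded Nakayama lemma they generate
$R$ as a $\KK[\Theta]$-module. Hence, for any bases
$\theta_{i,1},\dots,\theta_{i,r_i}$ of the spaces $\Theta_i$, the component
$R_\kb$ is spanned by the products
\begin{equation}\label{eq:products}
(\text{$y$-monomial of degree }\lb)\cdot
(\text{$\theta$-monomial of degree }\kb-\lb),
\end{equation}
where $\lb\preceq\kb$ and $|\lb|\le d$.

\emph{Step 2: choice of the bases.}
Fix $i$ with $k_i\ge1$, and let $\rho\subseteq V_i$ be a face with $k_i-1$
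elements. By Theorem \ref{thm:span}(b), the forms in $\Theta_i$ have no
common zero in $\KK^\rho$ other than $0$. So there are $k_i-1$ forms in
$\Theta_i$ whose restrictions to $\KK^\rho$ are linearly independent. In
other words, for $k_i-1$ elements of $\Theta_i$ with indeterminate
coefficients, the determinant of their restrictions to $\KK^\rho$ is a
nonzero polynomial. There are finitely many $\rho$, and $\KK$ is infinite.
We can thus choose the basis of $\Theta_i$ so that
\begin{equation}\label{eq:general}
\theta_{i,1},\dots,\theta_{i,k_i-1}
\text{ have no common zero in }\KK^\rho\setminus\{0\}
\end{equation}
for every face $\rho\subseteq V_i$ with $k_i-1$ elements. If $k_i=0$, we
take any basis.

\emph{Step 3: one point for each face.}
Let $\sigma$ be a face of type $\kb$. If $k_i\ge1$, then the $k_i-1$ forms
$\theta_{i,1},\dots,\theta_{i,k_i-1}$ have a nonzero common zero $p_i$ in
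the $k_i$-dimensional space $\KK^{\sigma\cap V_i}$. By \eqref{eq:general},
the support of $p_i$ is all of $\sigma\cap V_i$. If $k_i=0$, put $p_i=0$.
The point $p_\sigma=p_1+\dots+p_c$ has support $\sigma$, so it is a zero of
$I_X$. Evaluation at these points therefore defines a linear map
\[
\mathrm{ev}\colon R_\kb\longrightarrow\KK^{f_\kb(X)},\qquad
g\longmapsto(g(p_\sigma))_\sigma .
\]
For faces $\sigma,\sigma'$ of type $\kb$, we have
$x^\sigma(p_{\sigma'})\ne0$ if and only if $\sigma=\sigma'$. Hence
$\mathrm{ev}$ is onto.

\emph{Step 4: counting.}
The map $\mathrm{ev}$ kills every product \eqref{eq:products} which involves
some $\theta_{i,j}$ with $j<k_i$. So $f_\kb(X)$ is at most the number of the
remaining products. Fix $\lb$, and consider a color $i$ with $k_i\ge1$.
There are $\binom{q_i+\ell_i-1}{\ell_i}$ monomials of degree $\ell_i$ in the
$y_{i,j}$. There are $\binom{r_i-\ell_i}{k_i-\ell_i}$ monomials of degree
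$k_i-\ell_i$ in the $r_i-k_i+1$ forms $\theta_{i,k_i},\dots,\theta_{i,r_i}$.
A color with $k_i=0$ has $\ell_i=0$ and contributes the factor $1$. Summing
over $\lb$ gives \eqref{eq:bound}.
\end{proof}

\subsection{The extremal complex}\label{ssec:extremal}

We use the lexicographic shelling of a skeleton of a simplex in each color.

\begin{construction}\label{const:extremal}
Number the elements of $V_i$ as $1,\dots,n_i$, and define the \emph{weight}
of a subset of $V$ as the sum of the numbers of its elements. Call a set
\emph{full} if it has type $\rb$. For a full set $F$, let $\res F$ be
obtained from $F$ by deleting, in each color, the longest initial segment
$\{1,\dots,j\}$ of $V_i$ that is contained in $F$. For a set $\sigma$ of
type $\preceq\rb$, let $\hat\sigma$ be the full set obtained by adding, in
each color, the smallest elements that are missing from $\sigma$. We define
\[
X^*=\{\sigma\subseteq V:\ \sigma\text{ has type }\preceq\rb
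\text{ and }|\res\hat\sigma|\le d\}.
\]
\end{construction}

\begin{proof}[Proof of the last assertion of Theorem \ref{thm:bound}]
Two facts follow directly from the definitions.
\begin{itemize}
\item[(i)] $\hat\sigma$ is the unique full superset of $\sigma$ of least
weight.
\item[(ii)] $\hat\sigma=F$ if and only if
$\res F\subseteq\sigma\subseteq F$.
\end{itemize}
Let $\sigma\subseteq\tau$, where $\tau$ has type $\preceq\rb$, and let $Z$
be an initial segment of $V_i$ contained in $\hat\tau$. Then
$|(\sigma\cap V_i)\cup Z|\le r_i$, and hence $Z\subseteq\hat\sigma$. This
shows that $|\res\hat\sigma|\le|\res\hat\tau|$, so $X^*$ is a simplicial
complex. By (ii), it is the disjoint union of the intervals $[\res F,F]$,
where $F$ runs through the full sets with $|\res F|\le d$.

Let us count the full sets $F$ for which $\res F$ has type $\lb$. If
$\ell_i=0$, there is one choice for $F\cap V_i$. If $\ell_i\ge1$, then
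$F\cap V_i$ contains $1,\dots,r_i-\ell_i$, omits $r_i-\ell_i+1$, and
contains $\ell_i$ of the $q_i+\ell_i-1$ larger elements. So there are
$\prod_i\binom{q_i+\ell_i-1}{\ell_i}$ such sets $F$. Each of the
corresponding intervals contains $\prod_i\binom{r_i-\ell_i}{k_i-\ell_i}$
sets of type $\kb$ if $\lb\preceq\kb$, and none otherwise. Thus $X^*$
attains equality in \eqref{eq:bound}.

Now remove the intervals one at a time, in an order in which the weight of
$F$ never increases. When the turn of $F$ comes, let $\sigma$ be a remaining
face which contains $\res F$. The interval of $\hat\sigma$ is still present,
so the weight of $\hat\sigma$ is at most that of $F$. By (i) and (ii), $F$
is the unique full superset of $\res F$ of least weight. Hence
$\hat\sigma=F$. The remaining faces which contain $\res F$ are therefore
exactly the sets in $[\res F,F]$. So each step is an elementary
$d$-collapse, and $X^*$ is $d$-collapsible.
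\end{proof}

\begin{rema}
The bound of \cite{BGT} for $d$-collapsible complexes is the number of sets
of type $\kb$ which have at most $d$ elements outside a fixed set of type
$\rb$. Take the set formed by $1,\dots,r_i$ in each color. The elements of a
full set $F$ outside it all belong to $\res F$, so every face of $X^*$ is
counted. Hence \eqref{eq:bound} is never weaker, and it can be stronger. For
$d=2$, $(n_1,n_2)=(3,2)$ and $\kb=\rb=(2,1)$, the two bounds are $6$ and
$5$.
\end{rema}

\section{Applications and Examples}\label{sec:appl}

\subsection{The colorful fractional Helly theorem}

For $\kb=(1,\dots,1)$ and all $r_i\ge1$, the inequality \eqref{eq:bound}
reads
\begin{equation}\label{eq:colorful}
f_{(1,\dots,1)}(X)\le
\sum_{\substack{I\subseteq\{1,\dots,c\}\\|I|\le d}}\
\prod_{i\in I}(n_i-r_i)\prod_{i\notin I}r_i .
\end{equation}
This also holds if some $r_i$ is zero, since then no face is colorful.

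\begin{theo}\label{thm:helly}
Let $X$ be a $d$-Leray complex on $V_1\sqcup\dots\sqcup V_{d+1}$, and let
$r_i$ be the largest size of a face contained in $V_i$. Then at least
$\prod_{i=1}^{d+1}(n_i-r_i)$ colorful sets are not faces of $X$. In
particular, Conjecture \ref{conj} is true over every field.
\end{theo}

\begin{proof}
For $c=d+1$, the sum in \eqref{eq:colorful} omits only the term with
$I=\{1,\dots,c\}$. It therefore equals $\prod_in_i-\prod_i(n_i-r_i)$, which
proves the first claim. If $X$ has at least $\alpha\prod_in_i$ colorful
faces, we obtain $\prod_i(1-r_i/n_i)\le1-\alpha$. So
$1-r_i/n_i\le(1-\alpha)^{1/(d+1)}$ for some $i$.
\end{proof}

\begin{ex}\label{ex:convex}
The first claim of Theorem \ref{thm:helly} is sharp already for convex sets,
whenever $1\le r_i\le n_i$. This is a small modification of the usual
example of hyperplanes and copies of $\RR^d$. Identify $\RR^d$ with
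$\{z\in\RR^{d+1}:\sum_iz_i=0\}$. Let the sets of color $i$ be the
hyperplanes $\{z_i=j\}$ for $1\le j\le n_i-r_i$, the halfspace
$\{z_i\le0\}$, and $r_i-1$ copies of $\RR^d$. At most $r_i$ of these sets
have a common point.

A colorful choice of $d+1$ hyperplanes has empty intersection. Suppose, on
the other hand, that the set chosen in color $i_0$ is not a hyperplane. For
$i\ne i_0$, give $z_i$ the prescribed value if a hyperplane was chosen, and
the value $0$ otherwise. Then $z_{i_0}\le0$, so this point lies in all the
chosen sets. Hence exactly $\prod_i(n_i-r_i)$ colorful tuples fail to
intersect.
\end{ex}

The color classes may also overlap and carry weights. We state this for good
covers, but the proof only uses that the nerve is $d$-Leray.

\begin{coro}
Let $\mu_1,\dots,\mu_c$ be probability measures on the set of members of a
good cover in $\RR^d$. Let $\beta_i$ be the largest $\mu_i$-measure of a
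subfamily with a common point. Choose a member according to each $\mu_i$,
independently. Then the chosen sets have a common point with probability at
most
\[
\sum_{\substack{I\subseteq\{1,\dots,c\}\\|I|\le d}}\
\prod_{i\in I}(1-\beta_i)\prod_{i\notin I}\beta_i .
\]
\end{coro}

\begin{proof}
Both sides depend continuously on the measures. So we may assume that all
their values are multiples of $1/n$ for some positive integer $n$. Let $V_i$
consist of $n\mu_i(A)$ copies of each member $A$. By Proposition
\ref{prop:clone}, the nerve of $V_1\sqcup\dots\sqcup V_c$ is $d$-Leray.
Apply \eqref{eq:colorful} with $n_i=n$ and $r_i=\beta_in$, and divide by
$n^c$.
\end{proof}

We do not claim that convex sets or good covers attain \eqref{eq:bound} for
every choice of the parameters.

\subsection{A fractional Helly theorem for matroids}\label{ssec:matroid}

Let $M$ be a matroid on $V$ with rank function $\rk$. Kalai and Meshulam
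\cite{KM05} proved that if all independent sets of $M$ are faces of a
$d$-Leray complex $X$, then $\rk(V\setminus\sigma)\le d$ for some
$\sigma\in X$. Further extensions are due to Kim and Lew \cite{KimLew}. For
representable matroids, the inequalities in Theorem \ref{thm:span}(a) allow
many independent sets to be missing from $X$.

\begin{theo}\label{thm:matroid}
Let $X$ be $d$-Leray over $\KK$, and let $M$ be representable over $\KK$.
Let $s\ge d+1$ and $t\ge1$ be integers. Assume that fewer than
\[
\binom{s}{d+1}\binom{t+d}{d+1}
\]
independent sets of size $d+1$ are not faces of $X$. Then there are a face
$\sigma$ and a set $J\subseteq V$ with $\rk J<s$ such that
\[
|V\setminus(\sigma\cup J)|<t\,(s-\rk J).
\]
\end{theo}

\begin{proof}
Apply a generic linear map to a representation of $M$. This gives vectors
$e_v$ in $E=\KK^s$ such that, for every $J\subseteq V$, the span of
$\{e_v:v\in J\}$ has dimension $\min(\rk J,s)$. Put $T=\KK^t$,
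$W=E\otimes T$ and $U_v=e_v\otimes T$. Then
\[
\dim\sum_{v\in J}U_v=t\min(\rk J,s).
\]
Suppose that the conclusion fails. Then condition (3) of Theorem
\ref{thm:span}(a) holds, and there is an $X$-spanning family of the form
$w_v=e_v\otimes u_v$ with $u_v\in T$. The natural surjection
\[
W^{\otimes(d+1)}\longrightarrow
\textstyle\bigwedge^{d+1}E\otimes\Sym^{d+1}T
\]
sends $w_{v_0}\otimes\dots\otimes w_{v_d}$ to
$(e_{v_0}\wedge\dots\wedge e_{v_d})\otimes u_{v_0}\dotsm u_{v_d}$. This
image is zero unless $v_0,\dots,v_d$ are distinct and form an independent
set of $M$. Up to sign, it does not depend on their order. By Corollary
\ref{cor:tensor}, the target is therefore spanned by a family with one
vector for each independent set of size $d+1$ that is not a face. The target
has dimension $\binom{s}{d+1}\binom{t+d}{d+1}$, which contradicts the
assumption.
\end{proof}

\begin{rema}
For $t=1$, the conclusion gives $\rk(V\setminus\sigma)<s$. With $s=d+1$ we
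recover the theorem of Kalai and Meshulam for representable matroids.

For $t=1$ the bound is optimal for every $s$. Indeed, let $X^*$ be the
complex of Construction \ref{const:extremal} with $c=s$, $n_i=2$ and
$r_i=1$. Let $M$ be the matroid whose independent sets have at most one
element of each color. The complement of every face has rank $s$, and
exactly $\binom{s}{d+1}$ independent sets of size $d+1$ are not faces.

We do not know the optimal bound for $t\ge2$, nor whether Theorem
\ref{thm:matroid} holds for all matroids.
\end{rema}

\end{document}
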